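\documentclass[prl,aps,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\text{e}}
\newcommand{\dd}{\text{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Ar}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact results on anomalous localization in cold atomic gases with effective spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}\noindent
We study analytically a Schr\"odinger particle with strong spin-orbit coupling in a 1D random Zeeman field, a model proposed as a cold-atom realization of random-mass Dirac physics. The density of states and the sum of the two Lyapunov exponents are obtained in closed form for a general disorder spectrum. Scattering to the outer branches of the dispersion broadens the Dyson singularity by an exact Lorentzian. For white noise only an enhancement of $5.3\%$ is left, and we prove that low-energy wave packets are exponentially localized, at a rate that does not vanish as the spin-orbit coupling grows. For smooth disorder a pronounced peak survives, and we derive the asymptotic form of both localization lengths. The longer one scales as the squared logarithm of the broadening and has a minimum at the center of the peak.
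\end{abstract}
\maketitle

Ultracold atoms in a one-dimensional (1D) waveguide allow disorder and band structure to be designed independently. Optical potentials have made Anderson localization of matter waves directly visible \cite{Billy}, and laser coupling of internal states produces synthetic spin-orbit (SO) coupling \cite{Lin}. Together they may give access to a well-known exception to exponential localization. In the random-mass Dirac model, or fluctuating gap model (FGM), chiral symmetry causes a Dyson singularity in the density of states (DOS) \cite{OE,Bouchaud} and power-law correlations at zero energy \cite{BF}. For chiral chains there are now also rigorous results on the DOS \cite{KV}, the Lyapunov exponent \cite{DSS} and the logarithmically slow dynamics \cite{BAK,MS}. Edmonds {\it et al.} \cite{Edmonds} proposed to reach this regime with SO-coupled atoms in a random detuning. From simulations and an approximate zero-energy solution they concluded that a Dyson-like singularity and a density profile $\sim|x|^{-3/2}$ emerge once the SO energy exceeds the strength of a white-noise disorder.

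Here we treat their model at strong SO coupling with the kinetic energy retained. We find its DOS exactly and show that the crossover is controlled by the disorder spectrum at the SO momentum. For white noise the Dirac regime is never reached, and we prove that the power law cannot be the asymptotic tail of a low-energy wave packet. For smooth disorder we derive a new scaling law for the localization length. We note that exact results exist for two-leg ladders \cite{Xie}, for other multichannel wires \cite{Titov,GT,Grabsch} and for single channels with broken chiral symmetry \cite{HM,Ryu}, and that the role of the correlation length has been studied in chiral chains with two valleys \cite{Touchais}. The present problem differs from these in that one critical channel is coupled to an ordinary one.

We consider the Hamiltonian of Ref.~\cite{Edmonds} ($\hbar=1$),
\begin{equation}
H=\frac{p^2}{2m}+c\,p\,\hat\sigma_x+\Delta(x)\hat\sigma_z ,
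\label{eq:H}
\end{equation}
where the SO velocity $c>0$ is set by the control lasers. With $k=mc$, the clean spectrum crosses the energy $\omega=0$ twice at the Dirac point $p=0$ and once at each of the outer points $p=\pm2k$. We write $\varepsilon=\omega/c$ and $D=\Delta/c$, and define
\begin{equation}
\frac{g_j}{2}+ih_j=\int_0^\infty\!\dd x\;\e^{2ijkx}\,\E[D(x)D(0)],\quad j=0,1,2,
\label{eq:g}
\end{equation}
where $\E$ is the disorder average. The inverse lengths $g_0$, $g_1$ and $g_2$ describe backscattering at the Dirac point, scattering from there to the outer points, and backscattering between the outer points. We assume $g_0,g_1>0$. For the white noise of Ref.~\cite{Edmonds}, $\E[\Delta(x)\Delta(x')]=\Gamma v_D\delta(x-x')$, all $g_j$ equal $g=\Gamma v_D/c^2$ and $h_j=0$.

By strong SO coupling we mean $k\to\infty$ at fixed $c$ and $\omega$, with $D(x)=\sqrt k\,d(kx)$. This keeps $g_j$ and $h_j$ fixed. The process $d$ is either Gaussian white noise, or any stationary centered process with finite moments whose strong mixing coefficient decays faster than every power. Exponentially correlated Gaussian disorder is an example. For white noise our limit is the Dirac limit $m\to\infty$ of Ref.~\cite{Edmonds}.

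A spin rotation $\hat\sigma_x\to\hat\sigma_y$ makes $H$ real. We combine the components of a real solution into $\psi=\e^{-i\pi/4}(\psi_1+i\psi_2)$, which obeys $-\psi''/2m+ic\psi'-i\Delta\psi^*=\omega\psi$. Defining inner and outer amplitudes by $\psi=a+b^*\e^{2ikx}$ and $\psi'=2ikb^*\e^{2ikx}$ gives, without approximation,
\begin{align}
a'&=-i\varepsilon(a+b^*\e^{2ikx})+D\,(a^*+b\,\e^{-2ikx}),\nonumber\\
b'&=-i\varepsilon(b+a^*\e^{2ikx})-D\,(a\,\e^{2ikx}+b^*\e^{4ikx}).
\label{eq:ab}
\end{align}
The transfer matrix for $z=(a,b)^T$ is real-linear and conserves $[z,\tilde z]=\Im z^\dagger\tilde z$. Its Lyapunov exponents are thus $\pm\gamma_1$ and $\pm\gamma_2$ with $\gamma_1\ge\gamma_2\ge0$, and the localization length is $L_\text{loc}=1/\gamma_2$.

Which terms of Eq.~(\ref{eq:ab}) survive at large $k$? The zero-energy state of Ref.~\cite{Edmonds} was found by discarding all oscillating terms. For white noise, however, $D\e^{2ikx}$ fluctuates as strongly as $D$ itself. We show in the Supplemental Material that the correct limit is the Stratonovich system
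\begin{align}
\dd a&=-i\varepsilon_a a\,\dd x+\sqrt{g_0}\,a^*\dd B+\sqrt{g_1}\,b\,\dd W_1^*,\nonumber\\
\dd b&=-i\varepsilon_b b\,\dd x-\sqrt{g_1}\,a\,\dd W_1+\sqrt{g_2}\,b^*\dd W_2,
\label{eq:sde}
\end{align}
with $\varepsilon_a=\varepsilon-h_1$ and $\varepsilon_b=\varepsilon+h_1-h_2$. Here $B$ is a real and $W_{1,2}$ are complex Brownian motions, all independent, with $\dd B^2=|\dd W_j|^2=\dd x$ and $\dd W_j^2=0$. More precisely, $\gamma_1$, $\gamma_2$ and the number of states per unit length in any fixed energy interval converge to their values for Eq.~(\ref{eq:sde}).

To calculate the DOS we take two solutions with $[z_1,z_2]=0$, which span a so-called Lagrangian plane, as the columns of a $2\times2$ matrix $Z$. The complex growth rate $\Omega=\lim_{x\to\infty}x^{-1}\E\ln\det Z$ gives both $\gamma_1+\gamma_2=\Re\Omega$ and the DOS $\rho=-\pi^{-1}\partial_\omega\Im\Omega$. The plane is labeled by the symmetric unitary matrix $r=Z^*Z^{-1}$. Equation~(\ref{eq:sde}) has the form $\dd Z=\dd K\,Z+\dd P\,Z^*$, so that $\dd r=\dd K^*r+\dd P^*-r\,\dd K-r\,\dd P\,r$. For $w=r_{11}$ this reads
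\begin{align}
\dd w={}&2i\varepsilon_aw\,\dd x+\sqrt{g_0}(1-w^2)\dd B\nonumber\\
&+2\sqrt{g_1}\,r_{12}\dd W_1-\sqrt{g_2}\,r_{12}^2\dd W_2 .
\label{eq:w}
\end{align}
No conjugate increment $\dd W_j^*$ appears here, and the only one in $\dd r_{12}$ is the term $-\sqrt{g_1}\,w\,\dd W_1^*$. By It\^o's formula the second line therefore acts on averages of polynomials in $w$ simply as a damping $-g_1w\,\dd x$. These averages obey a closed equation, with generator
\begin{equation}
\frac{g_0}{2}\big[(1-w^2)\partial_w\big]^2-2g_0\zeta\,w\partial_w,\qquad
\zeta=\frac{g_1/2-i\varepsilon_a}{g_0}.
\label{eq:gen}
\end{equation}
Likewise $\dd\ln\det Z=\text{tr}(\dd K+\dd P\,r)$, and $\dd r_{22}$ contains $\sqrt{g_2}\,\dd W_2^*$. Hence
\begin{equation}
\Omega=-i(\varepsilon_a+\varepsilon_b)+\tfrac12g_0(1-\mu_2)+\tfrac12g_2,
\label{eq:Om}
\end{equation}
where $\mu_n=\E w^n$ in a stationary state.

As in Berezinskii's method \cite{Ber}, the moments satisfy a three-term recursion,
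\begin{equation*}
(n+1)\mu_{n+2}-(2n+4\zeta)\mu_n+(n-1)\mu_{n-2}=0
\end{equation*}
for $n=2,4,\dots$, with $\mu_0=1$ and $|\mu_n|\le1$. There is only one bounded solution. Indeed, since $\Re\zeta>0$, the difference $\delta_n$ of two solutions obeys $(n+1)(|\delta_{n+2}|-|\delta_n|)\ge|\delta_2|$ by induction, and is unbounded unless it vanishes. The substitution $w=\tanh(y/2)$ turns Eq.~(\ref{eq:gen}) into $2g_0(\partial_y^2-\zeta\sinh y\,\partial_y)$. The bounded solution is thus the average of $\tanh^n(y/2)$ over real $y$ with weight $\e^{-\zeta\cosh y}/2K_0(\zeta)$. Here $K_n$ are modified Bessel functions, and $K_0$ has no zeros for $\Re\zeta>0$. An integration by parts gives $1-\mu_2=2\zeta(K_1/K_0-1)$. With $F(\zeta)=\zeta K_1(\zeta)/K_0(\zeta)$ we arrive at
\begin{align}
\rho(\omega)&=\frac{1}{\pi c}\left\{1+\Re\left[\zeta\frac{K_1^2(\zeta)}{K_0^2(\zeta)}-\zeta\right]\right\},\label{eq:dos}\\
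\gamma_1+\gamma_2&=g_0\Re F(\zeta)+\tfrac12(g_2-g_1).\label{eq:sum}
\end{align}
These expressions hold for all ratios of the $g_j$.

The function $F$ is the known solution of the FGM \cite{OE,Bouchaud}, taken here at a complex energy, as in Lloyd's model \cite{Lloyd}. Equation~(\ref{eq:dos}) is therefore the constant DOS of the outer branches plus the DOS of the FGM, shifted by $ch_1$ and convolved with a Lorentzian of half-width $cg_1/2$. For white noise this width is comparable to that of the Dyson peak itself, {\it however large} the SO coupling. At $\omega=0$ we then have $\zeta=1/2$ and
\begin{equation}
\rho(0)=1.053\,\rho_0,\qquad\gamma_1+\gamma_2=0.896\,g,
\label{eq:white}
\end{equation}
where $\rho_0=2/\pi c$ is the clean DOS. The condition $mc^2\gg\Gamma$ of Ref.~\cite{Edmonds} is thus not sufficient for a pronounced peak. One needs in addition
\begin{equation}
g_1\ll g_0 .
\label{eq:crit}
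\end{equation}
For correlations $\propto\e^{-|x|/\ell_c}$ one has $g_j=g_0/(1+4j^2k^2\ell_c^2)$, and Eq.~(\ref{eq:crit}) becomes $mc\,\ell_c\gg1$.

The same scattering process determines the fate of an expanding wave packet. The system~(\ref{eq:sde}) has $\gamma_2>0$ at every energy, but this alone does not exclude a power law caused by rare samples. For white noise we prove a stronger statement. Let $I$ be a bounded energy interval, and let $\phi_n$ be the real normalized eigenstates in a hard-wall box. Write $\|\phi\|_x^2$ for the probability within a distance $1/g$ of $x$. There are $k_0$ and $\mu>0$, depending only on $I$, $c$ and $g$, such that for every $k\ge k_0$
\begin{equation}
\E\sum_{\omega_n\in I}|\phi_n(x')|\,\|\phi_n\|_x\le C_k\,\e^{-\mu|x-x'|}.
\label{eq:dl}
\end{equation}
The constant $C_k$ is independent of the box, and $x,x'$ are any points at least $2/g$ from the walls. Let $\Psi_I(t)$ be the part with energies in $I$ of a normalized wave packet $\Psi_0$ initially supported on such points. Since $\|\Psi_I\|_x\le1$, an expansion in eigenstates gives
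\begin{equation*}
\E\,\sup_t\|\Psi_I(t)\|_x^2\le C_k\int\dd x'\,|\Psi_0(x')|\,\e^{-\mu|x-x'|}.
\end{equation*}
The mid-gap states thus produce an exponential tail, and its decay length stays bounded as $k\to\infty$. This does not rule out an apparent power law over a finite range, as in the simulations of Ref.~\cite{Edmonds}, which also used a nonzero correlation length.

We now turn to smooth disorder, where Eq.~(\ref{eq:crit}) holds. We introduce
\begin{equation*}
\eta=\frac{g_1}{2g_0},\qquad\nu=\frac{2(\varepsilon-h_1)}{g_1},\qquad\Lambda=\ln\frac{2}{\eta}-\gamma_E,
\end{equation*}
where $\gamma_E$ is Euler's constant. After the limit $k\to\infty$ we let $\eta\to0$, with $\nu$ fixed and $g_2/g_1$ bounded. Equation~(\ref{eq:dos}) then describes a peak $\rho\simeq[\pi c\,\eta\Lambda^2(1+\nu^2)]^{-1}$. For the individual exponents we find
\begin{align}
\frac{\gamma_1}{g_0}&=\frac1\Lambda+\frac{\frac12\ln(1+\nu^2)-f(\nu)+o(1)}{\Lambda^2},\label{eq:g1}\\
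\frac{\gamma_2}{g_0}&=\frac{f(\nu)+o(1)}{\Lambda^2},\label{eq:g2}
\end{align}
with the universal function
\begin{equation}
f(\nu)=\int_0^\infty\frac{\dd u}{u}\,\e^{-u}\tanh u\,\cos\nu u .
\label{eq:f}
\end{equation}
This is the convolution of a Lorentzian with a positive multiple of $\ln\coth(\pi|\nu|/4)$. It is therefore positive and decreases with $|\nu|$, as $\nu^{-2}$ in the wings. Its maximum is
\begin{equation*}
f(0)=2\ln\frac{\Gamma(1/4)}{2\Gamma(3/4)}=0.783\ldots,
\end{equation*}
where $\Gamma(\cdot)$ is the gamma function. In the FGM the localization length diverges at the Dyson singularity. Here it has a {\it minimum} there, $L_\text{loc}\simeq1.28\,\Lambda^2/g_0$. This is far shorter than the Born mean free path $\sim1/g_1$ of the outer waves, and is of the order of the mean distance between the states that form the peak.

To see how these laws arise we set $g_0=1$ and $a=u+iv$, and remove $\varepsilon_b$ by a rotation of $b$. We compare with a positive solution of the FGM at imaginary energy,
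\begin{equation*}
\dd u_+=u_+\dd B+\eta v_+\dd x,\qquad\dd v_+=-v_+\dd B+\eta u_+\dd x .
\end{equation*}
In the variables $U=u/u_+$, $V=v/v_+$ and $X=b/\sqrt{u_+v_+}$ the strong noise $\dd B$ cancels. With $W=-\sqrt2\,W_1$, Eq.~(\ref{eq:sde}) becomes
\begin{align}
\dd U={}&\beta(\nu V-U)\dd x-\sqrt\beta\,\Re(X\dd W^*),\nonumber\\
\dd V={}&-\alpha(\nu U+V)\dd x+\sqrt\alpha\,\Im(X^*\dd W),\nonumber\\
\dd X={}&-\tfrac12(\alpha+\beta)X\dd x+(\sqrt\alpha\,U+i\sqrt\beta\,V)\dd W\nonumber\\
&+\sqrt{g_2}\,X^*\dd W_2,
\label{eq:UVX}
\end{align}
where $\alpha=\eta\e^{-y}$, $\beta=\eta\e^{y}$ and $y=\ln(v_+/u_+)$. The variable $y$ diffuses between soft walls at $\pm\Lambda$, and each crossing takes a mean length $\simeq\Lambda^2$, the scale familiar from random spin chains \cite{Fisher}. Since $\alpha\beta=\eta^2$, the two rates are never appreciable together. If $\beta$ and $g_2$ are set to zero, Eq.~(\ref{eq:UVX}) is triangular, and its solution maps $(U,V,X)$ to
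\begin{align}
U'&=U,\qquad X'=\sqrt{1-p}\,X+\sqrt p\,\xi U,\label{eq:map}\\
V'&=(1-p)V+\sqrt{p(1-p)}\Im(X^*\xi)+p(\Ar-\nu)U .\nonumber
\end{align}
Here $p=1-\e^{-\tau}$ with the clock $\tau=\int\alpha\,\dd x$. The variables $\xi=\widetilde W(1)$ and $\Ar=\Im\int_0^1\widetilde W^*\dd\widetilde W$ are the endpoint and the L\'evy area of a standard planar Brownian motion. The latter obeys $\E\,\e^{iu\Ar}=1/\cosh u$ \cite{Levy}.

Near the left wall $p$ approaches 1, so that $V'=(\Ar-\nu)U$. At the right wall $U$ and $V$ exchange roles. Each crossing thus multiplies the surviving amplitude by an independent factor $|\Ar-\nu|$. We prove in the Supplemental Material that indeed
\begin{equation}
\gamma_1=F(\eta)+\Lambda^{-2}\big[\E\ln|\Ar-\nu|+o(1)\big].
\label{eq:key}
\end{equation}
The representation $\ln|s|=\int_0^\infty(\e^{-u}-\cos su)\,\dd u/u$ gives $\E\ln|\Ar-\nu|=\frac12\ln(1+\nu^2)-f(\nu)$. Moreover $F(\eta-i\eta\nu)=\Lambda^{-1}+\Lambda^{-2}\ln(1-i\nu)+O(\Lambda^{-3})$. Equation~(\ref{eq:g1}) follows, and subtracting it from Eq.~(\ref{eq:sum}) yields Eq.~(\ref{eq:g2}).

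In summary, we have obtained the exact DOS of a strongly SO-coupled particle in a random Zeeman field. The crossover from Anderson to anomalous localization is governed by the ratio $g_1/g_0$ of two Fourier components of the disorder. White noise remains on the Anderson side, where low-energy wave packets have exponential tails. Disorder that is smooth on the SO length produces a high Dyson peak, whose states limit the localization length to the order of $g_0^{-1}\ln^2(g_0/g_1)$.

Future work should address the density profile at distances below this length, which we have not calculated, and the dependence of $C_k$ on $k$. Disorder with a strictly band-limited spectrum can have $g_1=0$ and requires going to higher order in $1/k$.

\begin{center}\bf Supplemental Material\end{center}

\textit{Counting states.--} For solutions at $\varepsilon$ and $\tilde\varepsilon$, Eq.~(\ref{eq:ab}) gives $[z,\tilde z]'=(\varepsilon-\tilde\varepsilon)\Re(\psi^*\tilde\psi)$. Hence $[z,\dot z]'=-|\psi|^2$, where the dot denotes $\partial_\varepsilon$. Let $r_-$ and $r_+$ label, at a point $x'$, the planes of solutions that vanish at the left and at the right wall. An eigenstate exists exactly when $r_+^{-1}r_-$ has an eigenphase $\vartheta=0$. Differentiating $z^*=rz$ gives $-iz^\dagger r^{-1}\dot r z=-2[z,\dot z]$. Adding the contributions from both sides of $x'$, we find for a normalized eigenstate
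\begin{equation}
\dot\vartheta=2/|z_n(x')|^2>0 .
\label{eq:speed}
\end{equation}
For a double level the same holds in the eigenbasis with orthogonal $z_n(x')$. Now take $x'$ at the right wall, where $r_+$ is fixed. The number of levels in an interval is then the change of $\arg\det r_-/2\pi$, up to an error of at most 2. Since $\arg\det r_-=-2\Im\ln\det Z$, this is the formula for $\rho$ used above.

\textit{Positivity of $\gamma_2$.--} The noise matrices of Eq.~(\ref{eq:sde}) generate the Lie algebra $sp(4,\mathbb R)$. To see this, note that the $W_1$ terms supply the complex-linear couplings between $a$ and $b$. Their commutators with $a\mapsto a^*$ supply the antilinear ones, and the commutators of all these couplings fill the two diagonal blocks. The transfer matrices over unit length are therefore independent and supported on the whole symplectic group. For such products, with a finite logarithmic moment, one has $\gamma_1>\gamma_2>0$, and $x^{-1}\E\ln|z(x)|\to\gamma_1$ uniformly in the initial unit vector \cite{BL}.

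The convergence to $\Omega$ is also uniform in the initial orthonormal pair. Indeed, every limit point of the $x$-averaged laws of $r$ is stationary, and all stationary laws have the same $\mu_2$.

\textit{The limit $k\to\infty$.--} We use the averaging method \cite{PK}. With $s=kx$ and $\lambda=k^{-1/2}$, Eq.~(\ref{eq:ab}) reads $\partial_sz=[\lambda d(s)A(s)+\lambda^2A_\varepsilon(s)]z$, where $A$ and $A_\varepsilon$ have period $\pi$. A hat will denote the derivative along such a linear vector field. Let $n$ be the direction of $z$, or the plane of $Z$. Let $\Phi$ be $\ln|z|$, or $\ln\det Z$, plus a smooth function of $n$. All derivatives of $\Phi$ are then smooth functions on a compact space.

For mixing disorder put $R=\lambda^{-1/4}$. In the term $\lambda d(s)(\hat A(s)\Phi)(n(s))$ of $\partial_s\Phi$, write the last factor as its value at $n(s-R)$ plus the integral of its derivative along the solution. By mixing, the first part has an average smaller than any power of $\lambda$. In the integral we may replace $n$ by $n(s-2R)$ at a cost $O(\lambda^3R^2)$. By mixing again, the two factors $d$ can then be averaged separately from $n$. This gives
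\begin{align*}
\partial_s\E\Phi&=\lambda^2\,\E(\Lg_s\Phi)(n(s-2R))+O(\lambda^{5/2}),\\
\Lg_s&=\hat A_\varepsilon(s)+\int_0^\infty\!\dd s'\,\E[d(s')d(0)]\,\hat A(s-s')\hat A(s).
\end{align*}
For white noise It\^o's formula gives directly $\partial_s\E\Phi=\lambda^2\E\Lg_s\Phi$ with $\Lg_s=\hat A_\varepsilon+g\hat A^2/2$. In both cases $n$ changes by $O(\lambda)$ over one period, so $\Lg_s$ can be replaced by its period average $\Lg$.

Write $A=A_0+\sum_{j=1}^2(A_j\cos2js+\tilde A_j\sin2js)$. Then $\Lg$ consists of the rotation $z'=-i\varepsilon z$, the diffusion term $g_0\hat A_0^2/2+\sum_jg_j(\hat A_j^2+\hat{\tilde A}{}_j^2)/4$, and the drift with matrix
\begin{equation*}
\tfrac12\sum_jh_j(\tilde A_jA_j-A_j\tilde A_j)=i\,\text{diag}(h_1,h_2-h_1).
\end{equation*}
This is the generator of Eq.~(\ref{eq:sde}).

Now choose $\Phi(z)=L^{-1}\int_0^L\E\ln|T_xz|\,\dd x$, where $T_x$ is the transfer matrix of Eq.~(\ref{eq:sde}). Then $\Lg\Phi=L^{-1}\E\ln(|T_Lz|/|z|)$ is uniformly close to $\gamma_1$ for large $L$. The same construction with $\ln\det Z$ makes $\Lg\Phi$ uniformly close to $\Omega$. Letting $k\to\infty$ and then $L\to\infty$ shows that the mean growth rates of Eq.~(\ref{eq:ab}) converge to $\gamma_1$ and $\Omega$, uniformly in the initial data. By Oseledets' theorem almost every initial vector realizes the top exponent, and almost every Lagrangian plane realizes the sum of the two largest. This proves the convergence stated below Eq.~(\ref{eq:sde}).

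\textit{Proof of Eq.~(\ref{eq:dl}).--} We combine a fractional moment bound with a spectral average, following Refs.~\cite{GMP,Aizenman}. Let $I'$ be a compact interval of $\varepsilon$ that contains $I/c$ in its interior.

Fix a point of $I'$. The construction just given provides a function $G$ that differs from $\ln(|\det Z|/|z_1|)$ by a bounded amount and obeys $\Lg G\ge\gamma_2/2$ for all nearby $\varepsilon$. Its derivatives are bounded, so $\Lg\e^{-qG}\le-q\gamma_2\e^{-qG}/3$ for a small $q\in(0,1)$. At finite $k$ the drift of $\e^{-qG}$ is $Q(kx,n)\e^{-qG}$. Here $n$ comprises the plane and the direction of $z_1$, and $Q$ is periodic with mean $Q_0(n)\le-q\gamma_2/3$. Let $J(s,n)$ be a periodic primitive of $Q_0-Q$. Then $(1+J/k)\e^{-qG}$ has drift $[Q_0+O(1/k)]\e^{-qG}$, and its average decays exponentially for large $k$.

Let $\sigma$ be the smallest singular value of the transfer matrix restricted to a given Lagrangian plane. For an orthonormal initial pair, $1/\sigma\le(|z_1|+|z_2|)/|\det Z|$. Covering $I'$ by finitely many neighborhoods, we obtain
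\begin{equation}
\E\,\sigma^{-q}\le C\e^{-\kappa|x|},
\label{eq:frac}
\end{equation}
with $q,\kappa>0$ independent of the plane, of $\varepsilon\in I'$ and of $k\ge k_0$. This holds in both directions, because a reflection combined with $\hat\sigma_z$ preserves the ensemble.

Next we bound the probability density of $r_-$. In the variables $(a,b\e^{-2ikx})$ the drift and noise matrices of Eq.~(\ref{eq:ab}) are constant. At $\varepsilon=0$ the repeated commutators of the drift with the noise span the same space as the matrices $A(s)$, and so generate $sp(4,\mathbb R)$. This condition is open and persists for small $\varepsilon/k$. H\"ormander's condition therefore holds uniformly on the compact space of planes and for $\varepsilon\in I'$. Under this condition the transition density over the fixed length $1/g$ is uniformly bounded \cite{KS}. The invariant measure is unchanged by $r\to\e^{i\vartheta}r$. Given the disorder to the right of $x'$, the mean number $N_\delta(\varepsilon)$ of eigenphases of $r_+^{-1}r_-$ in $(-\delta,\delta)$ is thus at most $C_k\delta$.

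Let $\chi(\varepsilon)\ge0$ be continuous, supported in $I'$, and dependent only on the disorder to the right of $x'$. By Eq.~(\ref{eq:speed}), level $n$ keeps an eigenphase in $(-\delta,\delta)$ over an interval of length $\simeq\delta|z_n(x')|^2$. Letting $\delta\to0$ in $\delta^{-1}\int\chi N_\delta\,\dd\varepsilon$ and using Fatou's lemma gives
\begin{equation}
\E\sum_n|z_n(x')|^2\chi(\varepsilon_n)\le C_k\int\dd\varepsilon\;\E\chi(\varepsilon).
\label{eq:KR}
\end{equation}
Since $|\phi_n|^2\le2|z_n|^2$, a nonrandom cutoff $\chi=\chi_0$ equal to 1 on $I/c$ shows that $\E\sum_{\omega_n\in I}\|\phi_n\|_x^2\le C_k$. By the Cauchy--Schwarz inequality this settles the case $|x-x'|\le1/g$. By symmetry we may now assume $x>x'+1/g$.

Let $\mathcal R(\varepsilon)$ be the maximum of $\|\psi\|_x/|z(x')|$ over solutions that vanish at the right wall. Their plane at $x$ is independent of the disorder between $x'$ and $x$. Thus $\mathcal R$ is at most $\sigma^{-1}$, for propagation from $x$ to $x'$, times a local factor with finite moments. Equation~(\ref{eq:frac}) gives $\E\mathcal R^{q'}\le C\e^{-\kappa(x-x')/2}$ for $q'=q/2$. Finally, $\|\phi_n\|_x\le|z_n(x')|\mathcal R(\varepsilon_n)$, and H\"older's inequality bounds $\E\sum|z_n(x')|\,\|\phi_n\|_x$ by
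\begin{equation*}
\Big(\E\sum|z_n(x')|^2\mathcal R^{q'}\Big)^{\frac1{2-q'}}
\Big(\E\sum\|\phi_n\|_x^2\Big)^{\frac{1-q'}{2-q'}} .
\end{equation*}
Equation~(\ref{eq:KR}) with $\chi=\chi_0\mathcal R^{q'}$ now yields Eq.~(\ref{eq:dl}), with $\mu=\kappa/4$.

\textit{Proof of Eq.~(\ref{eq:key}).--} Constants $C$ may depend on $\nu$ and on the bound for $g_2/g_1$. We call a quantity negligible if it is smaller than every power of $1/\Lambda$. The variable $y$ obeys
\begin{equation}
\dd y=(\alpha-\beta)\dd x-2\,\dd B .
\label{eq:y}
\end{equation}
Its stationary density is proportional to $\e^{-\eta\cosh y}$, so $u_+$ grows at the rate $\E\beta=F(\eta)$.

Put $M=\ln^2\Lambda$, $y_*=\Lambda-M$ and $\delta=\e^{-M}$. Start at $y=-y_*$ and cut the line at the alternating arrivals at $y_*$ and $-y_*$. The resulting passages are independent. Upward and downward passages are related by $(U,V,y,W)\to(V,-U,-y,iW)$, so it suffices to describe an upward one, on which $\beta\le2\delta$. Let $Y_j=(U,V,X)$ at the start of passage $j$, and let $S_j=\ln(|Y_{j+1}|/|Y_j|)$.

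The length $\ell$ of a passage has the mean
\begin{equation}
\E\ell=\frac12\int_{-y_*}^{y_*}\!\!\dd y\int_{-\infty}^y\!\!\dd y'\,\e^{\eta(\cosh y-\cosh y')}=\Lambda^2[1+o(1)].
\label{eq:len}
\end{equation}
With the lower limit $-y_*$ replaced by $-\infty$ the integral is still $O(\Lambda^2)$. The Markov property therefore gives $\E\ell^2=O(\Lambda^4)$. By Eq.~(\ref{eq:y}) the clock of the passage is $\tau=2y_*+2B(\ell)+\int\beta\,\dd x$, so $\E\tau^2=O(\Lambda^2)$. The drift and the variance rate of $\ln|Y|$ are both $O(\alpha+\beta)$. Hence, for any starting vector,
\begin{equation}
\E\,S_j^2\le C\Lambda^2 .
\label{eq:crude}
\end{equation}

Short clocks are rare. For $T>0$ the function $\varphi(y)=3T+\ln(1+1/\alpha)$ has drift at most $3\alpha\le\alpha\varphi/T$. Thus $\varphi\,\e^{-\tau/T}$ is a supermartingale, and
\begin{equation}
\Prob(\tau<T)\le\e\,\frac{\varphi(-y_*)}{\varphi(y_*)}\le\frac{C(T+M)}{\Lambda}.
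\label{eq:short}
\end{equation}

Now condition on $B$, which fixes $\alpha$, $\beta$ and the cuts. In It\^o form, Eq.~(\ref{eq:UVX}) differs from the triangular system by drift coefficients $O(\delta)$ and noise coefficients $O(\sqrt\delta)$. Solve for the difference of the two solutions in the order $U$, $X$, $V$. The kernels are $1$, $\e^{-(\tau-\tau')/2}$ and $\e^{-(\tau-\tau')}$, and they decay on the scale of the clock. The It\^o isometry therefore bounds the root mean square difference by $C\sqrt{\delta\ell}$ for a unit initial vector and small $\delta\ell$, independently of $\tau$. The event $\ell>\delta^{-1/2}$ has negligible probability. So on a passage, or on a part of it selected by $B$, Eq.~(\ref{eq:map}) holds with a negligible error outside an event of negligible probability. All moments of the norm of this map are bounded uniformly in $p$.

It remains to exclude large cancellations. Let $\varrho_j$ be $|U|/|Y|$ at the start of an upward passage and $|V|/|Y|$ at the start of a downward one. We claim that for $j\ge4$ and $\Lambda^{-24}\le t<1$
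\begin{equation}
\Prob(\varrho_j<t)\le Ct^{1/12}+CM^2/\Lambda^2 .
\label{eq:anti}
\end{equation}
For a fixed unit vector, $V'$ in Eq.~(\ref{eq:map}) is a polynomial of degree two in Gaussian variables, with
\begin{equation*}
\E V'^2=[(1-p)V-p\nu U]^2+p(1-p)|X|^2+p^2U^2 .
\end{equation*}
The Carbery--Wright inequality \cite{CW} states that any such polynomial obeys $\Prob(V'^2\le t^2\,\E V'^2)\le C\sqrt t$, regardless of the number of variables. Treating the event $|Y'|>t^{-1/2}$ separately, we obtain three bounds on the ratio $|V|/|Y|$.

(i) If an upward passage has $\tau\ge1$, use only its last unit of clock. Then $\E V'^2\ge1/C$, and the final ratio is below $t$ with probability at most $Ct^{1/4}$, whatever the starting vector.

(ii) If it has $\tau<1$, then $\E V'^2\ge V^2/C$. The ratio is multiplied by less than $t$ with probability at most $Ct^{1/4}$.

(iii) A downward passage conserves $V$. The ratio is multiplied by less than $t$ with probability at most $Ct^2$.

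By Eq.~(\ref{eq:short}), at least one of two successive upward passages has $\tau\ge1$, except with probability $CM^2/\Lambda^2$. If the later one does, we apply (i). Otherwise we apply (i), (iii) and (ii) in turn, each with $t^{1/3}$. The approximation errors are negligible compared with $t\ge\Lambda^{-24}$. This proves Eq.~(\ref{eq:anti}).

The event $\varrho_j<\Lambda^{-24}$ is determined before passage $j$. By Eqs.~(\ref{eq:crude}) and (\ref{eq:anti}) it contributes $O(M^2/\Lambda)=o(1)$ to $\E|S_j|$. The event on which Eq.~(\ref{eq:map}) fails contributes negligibly, by the Cauchy--Schwarz inequality. Outside these events $S_j$ lies between $\ln(\varrho_j/2)$ and the logarithm of one plus the norm of the map. Its second moment there is bounded, by Eq.~(\ref{eq:anti}). Convergence of $S_j$ in distribution therefore implies convergence of its mean.

By Eq.~(\ref{eq:short}), $p\to1$ in probability. By Eq.~(\ref{eq:anti}), $\varrho_j$ stays away from zero in probability. So $Y_{j+1}$ is asymptotically the conserved component of $Y_j$ times the vector $(1,\Ar_j-\nu,\xi_j)$, or its mirror image. Let $\mathcal N_j$ be the length of this vector. Uniformly in $j\ge5$, we find that $S_j$ converges in distribution to
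\begin{equation*}
\ln|\Ar_{j-1}-\nu|-\ln\mathcal N_{j-1}+\ln\mathcal N_j ,
\end{equation*}
and hence $\E S_j=\E\ln|\Ar-\nu|+o(1)$.

Finally, at fixed $\eta$ the difference $\ln|z|-\ln u_+-\ln|Y|$ is bounded at the cuts. Thus $j^{-1}\sum_{i\le j}S_i$ converges to $[\gamma_1-F(\eta)]\,\E\ell$ almost surely, and also in the mean by Eq.~(\ref{eq:crude}). Together with Eq.~(\ref{eq:len}) this proves Eq.~(\ref{eq:key}).

\end{document}
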